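\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\numberwithin{equation}{section}

\begin{document}

\title{An infinite pattern that recurs in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the theorem of Green and Tao \cite{GT2008}, every finite set $B$ of integers has infinitely many homothetic copies $aB+c$ in the set $\cP$ of primes. Following Zhang's work on bounded gaps \cite{Zhang}, Maynard \cite{May2015} and, independently, Tao obtained a statement of the opposite kind: for every $m$, some infinite set $B$ has $m$ different translates in $\cP$. Pintz \cite{Pin2010,Pin2015} joined the two results by showing that this set $B$ may contain arbitrarily long arithmetic progressions, and that the $m$ primes attached to each of its elements may be consecutive. In all these theorems either the pattern or the number of its copies is finite.

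By a \emph{form} we mean a polynomial $L(n)=an+c$ with integers $a\geqslant1$ and $c$. We call $a$ its slope. A set of forms is \emph{admissible} if for every prime $p$ there is an $n$ at which none of the forms is divisible by $p$. Behind the results above stands the following conjecture.

\smallskip\noindent
{\bf Conjecture} (Dickson \cite{Dic}). {\it The members of a finite admissible set of forms are simultaneously prime for infinitely many $n$.}

\smallskip
Granville \cite{Gra} deduced from it that $\cP$ contains a sumset $B+C$ of two infinite sets. For sets of positive density in place of $\cP$ this was conjectured by Erd\H os and proved by Moreira, Richter and Robertson \cite{MRR}. For the primes the closest unconditional result is due to Tao and Ziegler \cite{TZ2023} (see also \cite[\S13]{LS}). They found increasing sequences $(b_i)$, $(c_j)$ with $b_i+c_j$ prime whenever $j<i$. This is one half of an infinite array: the form $n+c_j$ may fail at the first $j$ elements of $B$.

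We prove unconditionally that the pattern and the number of copies can both be infinite. In other words, \emph{there are infinitely many distinct forms which are all simultaneously prime for infinitely many $n$}. This is a version with $m=\infty$ of the existence theorems of Maynard--Tao and Pintz.

\begin{theorem}\label{th:1}
Let $m_1,m_2,\dots$ be positive integers and let $\psi(x)\to\infty$ arbitrarily slowly. There exist an infinite set $B$ of primes, integers $1=a_1<a_2<\cdots$ and finite sets $C_j$ of non-negative integers with $|C_j|\geqslant m_j$ such that
\begin{equation}\label{eq:main}
a_jb+c\in\cP\qquad\text{for all } j\geqslant1,\ b\in B,\ c\in C_j .
\end{equation}
Moreover, the following hold.
\begin{itemize}
\item[(a)] $B$ contains arbitrarily long arithmetic progressions, and
$|B\cap[1,x]|\geqslant x(\log x)^{-\psi(x)}$ for arbitrarily large $x$.
\item[(b)] $a_j\leqslant(\log c)^{\psi(c)}$ for $j\geqslant2$ and $c\in C_j$.
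\item[(c)] The set $a_jb+C_j$ consists of consecutive primes, for all $b\in B$ if $j=1$, and for all but finitely many $b\in B$ for each $j\geqslant2$.
\end{itemize}
\end{theorem}

The density in (a) is best possible, since \eqref{eq:main} and the upper bound sieve \cite[Ch.~5]{HR} give $|B\cap[1,x]|\ll_A x(\log x)^{-A}$ for every $A$. As the $m_j$ are at our disposal, the number of different slopes among the first $N$ forms can tend to infinity as slowly as we wish.

We do not reach a bounded number of slopes, which would give a sumset $B+C\subseteq\cP$. In Section~\ref{sec:5} we show that this last step does not follow from the two results on which Theorem~\ref{th:1} rests: both hold for a set of primes that contains no infinite sumset (Theorem~\ref{th:3}).

\section{Preparation. Deduction of Theorem~\ref{th:1} from Theorem~\ref{th:2}}\label{sec:2}

The sieve will select infinitely many forms from a given supply, with no control over which ones. We therefore prepare a supply in which the $j$-th block of forms is prime on the \emph{whole} interval $0\leqslant n\leqslant j$. Each selected form is then prime at the later elements of the pattern because of the sieve, and at the earlier ones by construction.

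Call a set $\cN$ of positive integers \emph{rich} if it contains arbitrarily long arithmetic progressions and, for some $A$, we have $|\cN\cap[1,x]|\geqslant x(\log x)^{-A}$ for arbitrarily large $x$. For finite sets $S,T$ of forms put
\[
\cN(S,T)=\{n\geqslant1:\ L(n)\in\cP\text{ for }L\in S,\ \ L(n)\notin\cP\text{ for }L\in T\}.
\]

\begin{theorem}\label{th:2}
Let $\cL_1,\cL_2,\dots$ be disjoint finite sets of forms whose union is admissible, and let $m_j$ be positive integers with
\begin{equation}\label{eq:size}
\log|\cL_j|\geqslant320\cdot2^jm_j .
\end{equation}
Then there is a set $\cL^*\subseteq\bigcup_j\cL_j$ such that $|\cL^*\cap\cL_j|\geqslant m_j$ for infinitely many $j$, and $\cN(S,T)$ is rich for all finite $S\subseteq\cL^*$ and all finite $T$ disjoint from $\cL^*$.
\end{theorem}

\noindent{\bf Remark.}
\begin{itemize}
\item[(i)] For forms of slope 1, with ``infinite'' in place of ``rich'', this is essentially the result of \cite{TZ2023}. We follow that paper in using a product of Maynard weights, the second moment argument of Banks, Freiberg and Maynard \cite{BFM}, and a limiting measure.
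\item[(ii)] Richness is obtained by Pintz's method \cite{Pin2010,Pin2015} of discarding the integers at which some form has a small prime factor.
\end{itemize}

The supply of forms comes from the narrow version of the Green--Tao theorem, due to Tao and Ziegler \cite{TZ2015}. See Shao \cite{Shao} for an explicit exponent.

\begin{proposition}\label{pr:1}
For $\ell\geqslant3$ there is an $A=A(\ell)$ such that, for large $X$, any set of at least $X/(10\log X)$ primes up to $X$ contains an $\ell$-term arithmetic progression with difference $1\leqslant d\leqslant(\log X)^A$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:1}]
We may suppose that $(m_j)$ is increasing. Let $K_j=\lceil\exp(320\cdot2^jm_j)\rceil$ and $\alpha_0=X_0=1$. Given $\alpha_{j-1}$ and $X_{j-1}$, put
\[
Q_j=\alpha_{j-1}\,(K_1+\dots+K_j)!,\qquad \ell=jQ_j+1 .
\]
For large $X_j$ the interval $(X_j/2,X_j]$ contains at least $X_j/(3\log X_j)$ primes. Applying Proposition~\ref{pr:1} repeatedly, we find among them at least $X_j/(5\ell\log X_j)$ disjoint $\ell$-term progressions with differences at most $(\log X_j)^{A(\ell)}$. If $X_j$ is large, $K_j$ of them have the same difference $d$. Let $\alpha_j=Q_jd$, and let $\cL_j$ consist of the forms $\alpha_jn+\gamma$, where $\gamma$ runs over the first terms of these $K_j$ progressions. Then
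\begin{equation}\label{eq:initial}
L(n)\in\cP\qquad(L\in\cL_j,\ 0\leqslant n\leqslant j).
\end{equation}
Since $Q_j$ and $\ell$ do not depend on $X_j$, we can also ensure that
\begin{equation}\label{eq:narrow}
\alpha_jX_{j-1}\leqslant X_j/4,\qquad \alpha_j\leqslant(\log y)^{\psi(y)}\quad\text{for } y\geqslant X_j/4 .
\end{equation}

The union of the $\cL_j$ is admissible. Indeed, if $p\mid\alpha_j$, the forms in $\cL_j$ have no root modulo $p$, since their constant terms are primes exceeding $\alpha_j$. If $p\nmid\alpha_j$, then $K_1+\dots+K_j<p$. Hence fewer than $p$ forms have a root modulo $p$, and each of them has only one.

Take $\cL^*$ from Theorem~\ref{th:2} and let $J$ be the infinite set of $j$ with $|\cL^*\cap\cL_j|\geqslant m_j$. We choose indices $j_1<j_2<\cdots$ in $J$ and finite sets $N_1,N_2,\dots$ alternately. Start with any $j_1\in J$, and let $L_0(n)=\alpha_{j_1}n+\gamma_0$ be the member of $\cL^*\cap\cL_{j_1}$ with the least constant term.

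Once $j_t$ is chosen, let $S_t=\cL^*\cap\cL_{j_t}$. Let $T_t$ be the set of all other forms of slope $\alpha_{j_t}$ whose constant terms lie between the extreme constant terms of $S_t$. Different blocks have different slopes, so $T_t$ is disjoint from $\cL^*$. Thus
\[
\cN_t=\cN(S_1\cup\dots\cup S_t,\ T_1\cup\dots\cup T_t)
\]
is rich. Choose a finite $N_t\subseteq\cN_t$ containing a $t$-term progression, such that $L_0(N_t)$ has at least $y(\log y)^{-\psi(y)}$ elements up to some $y\geqslant t+2$. Then choose $j_{t+1}\in J$ larger than $j_t$ and than every element of $N_t$.

Let $n\in N_t$ and $L\in S_u$. If $u\leqslant t$, then $L(n)$ is prime because $n\in\cN_t$. If $u>t$, then $n\leqslant j_u$, and $L(n)$ is prime by \eqref{eq:initial}. So every selected form is prime at every selected integer.

It remains to use $b=L_0(n)$ as the variable. Put
\[
B=\bigcup_tL_0(N_t),\qquad a_u=\frac{\alpha_{j_u}}{\alpha_{j_1}},\qquad
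C_u=\{\gamma-a_u\gamma_0:\ \alpha_{j_u}n+\gamma\in S_u\}.
\]
The $a_u$ are increasing integers, $|C_u|\geqslant m_{j_u}\geqslant m_u$, and \eqref{eq:main} and (a) hold. For $u\geqslant2$ the first inequality in \eqref{eq:narrow} gives $\min C_u\geqslant X_{j_u}/4$, and the second then gives (b). Finally, the forms in $T_u$ take no prime value on $N_t$ for $t\geqslant u$, which is (c).
\end{proof}

\section{The weights. First part of the proof of Theorem~\ref{th:2}}\label{sec:3}

Fix $r$, write $\cL=\cL_1\cup\dots\cup\cL_r=\{L_1,\dots,L_K\}$, and fix a finite set $T$ of forms outside $\cL$. We let $x\to\infty$. Implied constants may depend on these forms and on the fixed functions below. Put
\[
D=\log\log\log x,\qquad W=\prod_{p\leqslant D}p,\qquad Z=\frac{\varphi(W)}W\log x,\qquad V=\frac{x}{WZ^K}.
\]
The members of $\cL$ have coprime coefficients, and two distinct such forms have non-zero resultant. Hence, for large $x$, they have distinct roots modulo every prime $p>D$.

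We choose $0\leqslant n_0<W$ with all $L_i(n_0)$ coprime to $W$, as follows. To each $L\in T$ with coprime coefficients assign its own fixed prime, dividing neither its slope nor its resultants with the $L_i$. Let $n_0$ be the root of $L$ modulo that prime. Modulo the largest prime $p_0\leqslant D$, avoid the roots of the $L_i$, and also those of $L_i-L_{i'}-h$ whenever $|h|\leqslant\sqrt{p_0}$ and $L_i,L_{i'}$ have different slopes. This excludes only $O(\sqrt{p_0})$ classes. For the other primes use admissibility.

Let $\mathcal I_x$ be the set of $n\in(x,2x]$ with $n\equiv n_0\pmod W$. For large $x$ it has two properties, the second of which is needed only in Section~\ref{sec:5}.
\begin{itemize}
\item[(P1)] No form in $T$ takes a prime value on $\mathcal I_x$.
\item[(P2)] For $n,n'\in\mathcal I_x$ we have $|L_i(n)-L_{i'}(n')|>\sqrt{p_0}$, unless $n=n'$ and the two forms have the same slope.
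\end{itemize}

For a real function $F\in C_c^\infty(\mathbb R)$ let $s(F)$ be the least $s\geqslant0$ such that $F$ vanishes on $(s,\infty)$, and put
\[
\lambda_F(n)=\sum_{d\mid n}\mu(d)F\Bigl(\frac{\log d}{\log x}\Bigr).
\]
Let $\mathcal F(\sigma)$ be the real linear span of the products $f=f_1(t_1)\cdots f_K(t_K)$ with $f_i\in C_c^\infty((0,\infty))$ and $\sum s(f_i)\leqslant\sigma$. For such a product define
\[
\Lambda_f(n)=\prod_{i=1}^K\lambda_{F_i}(L_i(n)),\qquad F_i(t)=\int_t^\infty f_i\quad(t\geqslant0),
\]
and extend the definition linearly. For a fixed non-zero $f\in\mathcal F(1/5)$, let $\PP_x$ be the probability measure on $\mathcal I_x$ proportional to $\Lambda_f(n)^2$.

\begin{lemma}\label{lem:1}
One can choose $f$ so that the following hold for large $x$.
\begin{itemize}
\item[(i)] For each $j\leqslant r$, at least $m_j$ forms in $\cL_j$ are prime at $n$ with probability at least $\delta_0=1/36000$.
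\item[(ii)] For each $t\geqslant1$, the expected number of pairs $L,L+t\in\cL$ that are both prime at $n$ is at most $500$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:2}
Any set $\cN$ of positive integers with $\limsup_{x\to\infty}\PP_x(\cN)>0$ is rich.
\end{lemma}

We prove both lemmas in Section~\ref{sec:4}. Let us first see that they imply Theorem~\ref{th:2}.

Let $\Omega$ be the compact space of all sets of forms, with the product topology. Enumerate the forms outside $\bigcup_{j\geqslant1}\cL_j$, and for given $r$ let $T$ consist of the first $r$ of them. Let $\mu_r$ be a weak limit point, as $x\to\infty$, of the distribution of $\{L:L(n)\in\cP\}\in\Omega$ under $\PP_x$. Let $\mu_\infty$ be a weak limit point of the $\mu_r$.

The sets $E_j=\{\omega\in\Omega:|\omega\cap\cL_j|\geqslant m_j\}$ are open and closed. So $\mu_\infty(E_j)\geqslant\delta_0$ for every $j$, and therefore $\mu_\infty(\limsup E_j)\geqslant\delta_0$. Choose $\cL^*\in\limsup E_j$ in the support of $\mu_\infty$. For a form $L$ outside $\bigcup\cL_j$, the open set $\{\omega:L\in\omega\}$ has measure zero by (P1). Hence $\cL^*\subseteq\bigcup\cL_j$.

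If $S,T$ are as in the theorem, then $\{\omega:S\subseteq\omega,\ T\cap\omega=\emptyset\}$ is an open and closed neighbourhood of $\cL^*$. It has positive measure under $\mu_\infty$, hence under some $\mu_r$. For this $r$ we have $\limsup\PP_x(\cN(S,T))>0$, and Lemma~\ref{lem:2} applies.

\section{Proof of Lemmas~\ref{lem:1} and~\ref{lem:2}. Completion of the proof of Theorem~\ref{th:2}}\label{sec:4}

All our main terms come from one standard computation (cf.\ \cite[App.~D]{GT2010} and \cite[Lemma~4.1]{Pol}).

\begin{lemma}\label{lem:3}
Fix $k$. For primes $p>D$ and non-empty $I\subseteq\{1,\dots,k\}$ suppose that $\rho_p(I)=1/p+O(p^{-2})$ if $|I|=1$, and $\rho_p(I)=O(p^{-2})$ otherwise. For squarefree $q_i$ coprime to $W$ put $\rho(q_1,\dots,q_k)=\prod_{p\mid q_1\cdots q_k}\rho_p(\{i:p\mid q_i\})$. Then, summing over squarefree $d_i,e_i$ coprime to $W$,
\begin{multline*}
\sum\rho([d_1,e_1],\dots,[d_k,e_k])\prod_{i=1}^k\mu(d_i)\mu(e_i)F_i\Bigl(\frac{\log d_i}{\log x}\Bigr)G_i\Bigl(\frac{\log e_i}{\log x}\Bigr)\\
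=\Bigl(\prod_{i=1}^k\int_0^\infty F_i'G_i'+o(1)\Bigr)Z^{-k}.
\end{multline*}
This is uniform for $F_i,G_i$ in a bounded subset of $C_c^\infty(\mathbb R)$. It remains true, uniformly in $p$, if $\rho_p$ is replaced by $0$ for one prime $p$.
\end{lemma}

\begin{proof}
Write $e^tF_i(t)=\int u_i(\xi)e^{-\mathrm it\xi}d\xi$ and $e^tG_i(t)=\int v_i(\xi)e^{-\mathrm it\xi}d\xi$ with rapidly decreasing $u_i,v_i$. Put $z_i=(1+\mathrm i\xi_i)/\log x$ and $z_i'=(1+\mathrm i\xi_i')/\log x$. The sum is the integral of $\prod_iu_i(\xi_i)v_i(\xi_i')\prod_{p>D}E_p$, where
\begin{align*}
E_p&=1+\sum_I\rho_p(I)\prod_{i\in I}\bigl(p^{-z_i-z_i'}-p^{-z_i}-p^{-z_i'}\bigr)\\
&=\bigl(1+O(p^{-2})\bigr)\prod_{i=1}^k\frac{(1-p^{-1-z_i})(1-p^{-1-z_i'})}{1-p^{-1-z_i-z_i'}} .
\end{align*}
The product over $p$ is $O((\log x)^{3k})$, so we may restrict to $|\xi_i|,|\xi_i'|\leqslant\sqrt{\log x}$. In this range the pole of the zeta function gives $\prod_{p>D}(1-p^{-1-z})\sim zW/\varphi(W)$ for $z=z_i,z_i',z_i+z_i'$. Hence
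\[
\prod_{p>D}E_p=(1+o(1))Z^{-k}\prod_{i=1}^k\frac{(1+\mathrm i\xi_i)(1+\mathrm i\xi_i')}{2+\mathrm i\xi_i+\mathrm i\xi_i'} .
\]
The integral of the $i$-th fraction against $u_iv_i$ is $\int_0^\infty F_i'G_i'$, as one sees by differentiating the representations of $F_i,G_i$. Omitting one factor $E_p=1+O(1/D)$ does not affect the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:1}]
Let $\|\cdot\|$ be the $L^2$ norm, and let $A_i$ denote integration in the variable $t_i$. We first claim that
\begin{align}
\sum_{n\in\mathcal I_x}\Lambda_f(n)^2&=(\|f\|^2+o(1))V&&(f\in\mathcal F(2/5)),\label{eq:S1}\\
\sum_{n\in\mathcal I_x,\ L_i(n)\in\cP}\Lambda_f(n)^2&=(\|A_if\|^2+o(1))V&&(f\in\mathcal F(1/5)).\label{eq:S2}
\end{align}

For \eqref{eq:S1}, expand the square. The conditions $[d_h,e_h]\mid L_h(n)$ are soluble only if the $[d_h,e_h]$ are coprime to each other and to $W$. In that case they hold for $x/(Wq)+O(1)$ values of $n$, where $q=\prod_h[d_h,e_h]$. There are $O(x^{4/5})$ terms, so Lemma~\ref{lem:3} and bilinearity give \eqref{eq:S1}.

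In \eqref{eq:S2} each factor $\lambda_{F_i}(L_i(n))$ equals $F_i(0)=\int f_i$. Let $a$ be the slope of $L_i$ and $q=\prod_{h\ne i}[d_h,e_h]\leqslant x^{2/5}$. The remaining conditions, when soluble, place $L_i(n)$ in a reduced class modulo $aWq$, and $\varphi(aWq)=a\varphi(W)\varphi(q)$. The main term for the number of primes is therefore
\[
\frac{\pi(L_i(2x))-\pi(L_i(x))}{a\varphi(W)}\cdot\frac1{\varphi(q)},
\]
where the first factor is asymptotic to $x/(WZ)$. Each $q$ occurs $O((3K)^{\omega(q)})$ times, with $\omega(q)$ the number of its prime factors. By Cauchy's inequality and the Bombieri--Vinogradov theorem, the errors total $O(x(\log x)^{-A})$ for any $A$. Lemma~\ref{lem:3} with $k=K-1$ and $\rho_p(\{h\})=1/(p-1)$ gives \eqref{eq:S2}.

Next fix $\phi\in C_c^\infty((0,1/10))$ with $\int\phi=1$ and $\|\phi\|^2\leqslant11$. For $i\ne i'$ the function $\tilde f=\phi(t_i)\phi(t_{i'})A_iA_{i'}f$ lies in $\mathcal F(2/5)$, and $\Lambda_{\tilde f}(n)=\Lambda_f(n)$ whenever $L_i(n)$ and $L_{i'}(n)$ are prime. So \eqref{eq:S1} gives
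\begin{equation}\label{eq:S3}
\PP_x\bigl(L_i(n),L_{i'}(n)\in\cP\bigr)\leqslant121\,\frac{\|A_iA_{i'}f\|^2}{\|f\|^2}+o(1).
\end{equation}

We now choose $f$. For the block $\cL_j$ write
\[
k=|\cL_j|,\qquad\tau=2^{-j}/5,\qquad y=\tfrac12\log k,\qquad\beta=\frac{\tau}{8ky}.
\]
Let $g(t)=1/t$ on $[\beta,\beta\sqrt k]$ and $g(t)=0$ elsewhere. Then $\beta\sqrt k\leqslant\tau/2$, $\int g=\int tg^2=y$, and $U=\int g^2$ lies between $1/(2\beta)$ and $1/\beta$. If $t_1,\dots,t_k$ are independent with density $g^2/U$, their sum has mean $ky/U\leqslant\tau/4$. It is thus less than $\tau/2$ with probability at least $1/2$, and the same is true of any partial sum. Consequently the function $f^{(j)}$, equal to $\prod g(t_i)$ when $\sum t_i<\tau$ and to $0$ otherwise, satisfies
\begin{gather*}
\tfrac12U^k\leqslant\|f^{(j)}\|^2\leqslant U^k,\qquad
\tfrac12y^2U^{k-1}\leqslant\|A_if^{(j)}\|^2\leqslant y^2U^{k-1},\\
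\|A_iA_{i'}f^{(j)}\|^2\leqslant y^4U^{k-2}.
\end{gather*}
For $L_i\in\cL_j$ put $\kappa_i=y^2/U$, and let $M_j=ky^2/U$. By \eqref{eq:size} we have $M_j\geqslant\tau y/8\geqslant4m_j$. Also $\kappa_i\leqslant\tau y/(4k)$, so $\sum_{i\leqslant K}\kappa_i^2\leqslant1$.

Let $f_0$ be the product of $f^{(1)},\dots,f^{(r)}$, each in its own variables. It vanishes outside the open simplex $\Delta=\{t_i>0,\ \sum t_i<1/5\}$, and
\[
\frac{\kappa_i}2\leqslant\frac{\|A_if_0\|^2}{\|f_0\|^2}\leqslant2\kappa_i,\qquad
\frac{\|A_iA_{i'}f_0\|^2}{\|f_0\|^2}\leqslant4\kappa_i\kappa_{i'} ,
\]
with $2$ in place of $4$ if both forms lie in one block. Now $\mathcal F(1/5)$ is dense in $L^2(\Delta)$ and the $A_i$ are bounded. Take $f\in\mathcal F(1/5)$ close enough to $f_0$. By \eqref{eq:S1}--\eqref{eq:S3}, the number $Y_j$ of forms in $\cL_j$ that are prime at $n$ then satisfies
\[
\mathbb E\,Y_j\geqslant M_j/3,\qquad\mathbb E\,Y_j^2\leqslant250M_j^2
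\]
for large $x$. Cauchy's inequality gives
\[
\PP_x(Y_j\geqslant M_j/4)\geqslant\frac{(M_j/12)^2}{250M_j^2}=\delta_0,
\]
which proves (i). Likewise the left side of \eqref{eq:S3} is at most $500\kappa_i\kappa_{i'}$. Summing over the pairs with $L_{i'}=L_i+t$ and using $\sum\kappa_i^2\leqslant1$, we obtain (ii).
\end{proof}

For Lemma~\ref{lem:2} we need the relative Szemer\'edi theorem of Conlon, Fox and Zhao \cite{CFZ}.

\begin{proposition}\label{pr:2}
Let $\ell\geqslant3$, $\delta>0$, and let $N\to\infty$ through primes. Consider the $\ell2^{\ell-1}$ linear functions
\[
\sum_{i\ne j}(i-j)y_i^{(\epsilon_i)}\qquad(1\leqslant j\leqslant\ell,\ \epsilon_i\in\{0,1\})
\]
of the $2\ell$ variables $y_i^{(0)},y_i^{(1)}$. Suppose that $\nu:\mathbb Z/N\mathbb Z\to[0,\infty)$ is such that, for every subset $\Theta$ of these functions, $\prod_{\theta\in\Theta}\nu(\theta(\mathbf y))$ has mean $1+o(1)$. If $0\leqslant h\leqslant\nu$ and $h$ has mean at least $\delta$, then for large $N$ the mean of $h(m)h(m+d)\cdots h(m+(\ell-1)d)$ over $m,d$ is at least $c(\ell,\delta)>0$.
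\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:2}]
Let $D<p\leqslant x^{1/10}$ and $u=\log p/\log x$. If $p\mid L_i(n)$, then $p$ divides none of the other forms at $n$, and
\[
\lambda_{F_i}(L_i(n))=u\sum_{d\mid L_i(n),\ p\nmid d}\mu(d)F_{i,u}\Bigl(\frac{\log d}{\log x}\Bigr),\qquad
F_{i,u}(t)=\frac{F_i(t)-F_i(t+u)}u .
\]
The functions $F_{i,u}$ form a bounded family. Bound $\Lambda_f^2$ by a constant times the sum of the squares of its finitely many terms, and expand as for \eqref{eq:S1}. Lemma~\ref{lem:3}, with $\rho_p=0$, gives
\[
\sum_{n\in\mathcal I_x,\ p\mid L_i(n)}\Lambda_f(n)^2\ll\frac{u^2}pV+x^{2/5}.
\]
So for $0<\eta\leqslant1/10$, the $n$ for which some $L_i(n)$ has a prime factor at most $x^\eta$ have probability $O(\eta^2)+o(1)$. At all other $n$, each $L_i(n)$ has at most $2/\eta$ prime factors, whence $\Lambda_f(n)\ll_\eta1$.

Fix $\eta$ small enough. Let $\mathcal E$ be the set of $n\in\cN\cap\mathcal I_x$ for which all prime factors of all $L_i(n)$ exceed $x^\eta$. Along a sequence $x\to\infty$ we then have
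\begin{equation}\label{eq:count}
|\mathcal E|\gg V\gg x(\log x)^{-K-1}.
\end{equation}
This is the counting condition in the definition of a rich set.

Now fix $\ell\geqslant3$. Choose $G\in C_c^\infty(\mathbb R)$ with $G(0)=1$ and with $\sigma=s(G)$ less than both $\eta$ and $(5K\ell2^\ell)^{-1}$. Put $c_G=\int_0^\infty G'^2$. Take a prime $N\in[3x/W,6x/W]$ and define
\[
\nu(m)=(Z/c_G)^K\prod_{i=1}^K\lambda_G\bigl(L_i(Wm+n_0)\bigr)^2\qquad(0\leqslant m<N).
\]

To verify the hypothesis of Proposition~\ref{pr:2}, fix $\Theta$ and let $k=K|\Theta|$. Split $[0,N)^{2\ell}$ into $O(1)$ convex sets $R$ on which all $b_\theta=\lfloor\theta(\mathbf y)/N\rfloor$ are constant. Expanding the product on $R$ leads to $k$ conditions
\[
[d_{\theta,i},e_{\theta,i}]\mid L_i\bigl(W(\theta(\mathbf y)-b_\theta N)+n_0\bigr).
\]
Only moduli coprime to $W$ occur. Modulo a prime $p>D$, each condition defines a hyperplane. Two of these hyperplanes with the same $\theta$ are disjoint. Two with different $\theta$ meet in codimension 2, because different $\theta$ involve different sets of variables. Thus the density $\rho$ of the solutions is as in Lemma~\ref{lem:3}.

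The number of solutions in $R$ is $\rho\operatorname{vol}(R)+O(x^{2k\sigma}N^{2\ell-1})$, and there are at most $x^{2k\sigma}$ terms. The total error is negligible, since $4k\sigma<1/2$. By Lemma~\ref{lem:3}, the region $R$ contributes $(1+o(1))\operatorname{vol}(R)+o(N^{2\ell})$. Summing over $R$ gives the hypothesis.

Let $h(m)=\nu(m)$ if $Wm+n_0\in\mathcal E$, and $h(m)=0$ otherwise. On its support $h$ equals $(Z/c_G)^K$, so its mean is $\gg1$ by \eqref{eq:count}. In Proposition~\ref{pr:2} the terms with $d=0$ contribute $o(1)$. Hence the support of $h$ contains a non-trivial $\ell$-term progression modulo $N$. As this support lies in an interval of length $N/3$, it is a progression of integers, and so $\cN$ contains one too.
\end{proof}

This completes the proofs of Theorems~\ref{th:2} and~\ref{th:1}.

\section{Equal slopes. A limit of the method}\label{sec:5}

\begin{theorem}\label{th:3}
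There is a set $\cQ$ of primes with the following properties.
\begin{itemize}
\item[(i)] $|\cQ\cap(X/2,X]|\geqslant X/(3\log X)$ for arbitrarily large $X$.
\item[(ii)] Theorem~\ref{th:2} holds with $\cQ$ in place of $\cP$ and $960$ in place of $320$.
\item[(iii)] $\cQ$ contains no sumset of two infinite sets of positive integers.
\end{itemize}
\end{theorem}

By (i) and (ii), the argument of Section~\ref{sec:2} applies to $\cQ$. So Theorem~\ref{th:1} holds for $\cQ$, with consecutive elements of $\cQ$ in part (c). By (iii), the slopes there cannot be bounded.

\begin{proof}
There are countably many choices of the finite data $(\cL_j,m_j)_{j\leqslant r}$, $T$ with $\log|\cL_j|\geqslant960\cdot2^jm_j$. For each of them fix weights as in Lemma~\ref{lem:1}, applied with $3m_j$ in place of $m_j$. List the data so that each occurs infinitely often. At stage $s$ we use the $s$-th entry, with $x=x_s$ very large in terms of that entry and of the earlier stages. In particular, we require $\sqrt{p_0}>s$ in (P2).

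The \emph{pattern} of $n\in\mathcal I_x$ is the set of forms in $\cL$ that are prime at $n$. Call $n$ \emph{tame} if, for every $t\geqslant1$, its pattern contains at most $R_t=10^9\cdot2^t$ pairs $L,L+t$. By Lemma~\ref{lem:1}(ii), $n$ fails to be tame with probability less than $\delta_0/2$. The atoms of $\PP_x$ tend to zero. We can therefore colour $\mathcal I_x$ with the elements of $\mathbb Z/3\mathbb Z$ so that the integers with any given pattern split into three parts of equal measure, up to $o(1)$.

For tame $n$, the prime values $L(n)$ of the forms in $\cL$ with a given slope make up a \emph{cluster}. They receive the colour of $n$. By (P2), different clusters of stage $s$ are more than $s$ apart.

We define a subset $\cQ_s$ of these clusters inductively. Enumerate once and for all the triples $(t,t',e)$ with $t,t'\geqslant1$ and $e\in\mathbb Z$. A \emph{link} of an element $u$ of a cluster is such a triple, together with an integer $v$, for which
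\[
v,\ v+t\ \text{ lie in the cluster of }u,\qquad
u-v+e,\ u-v+e+t'\in\cQ_1\cup\dots\cup\cQ_{s-1}.
\]
If $u$ has no link, put it in $\cQ_s$. Otherwise select the link with the earliest triple and, subject to this, the least $v$. Put $u$ in $\cQ_s$ if and only if
\begin{equation}\label{eq:rule}
\operatorname{colour}(u)=\operatorname{colour}(u-v+e)+1 .
\end{equation}
Further, let $\cQ_s'$ be the set of primes in $(x_s^5/2,x_s^5]$ with no other prime within distance $s$. Let $\cQ$ be the union of all $\cQ_s$ and $\cQ_s'$. Then (i) follows from Brun's sieve.

For (ii), note that $u-v$ is a difference of two constant terms. So for $u=L(n)$ the right side of \eqref{eq:rule} depends only on $L$ and on the pattern of $n$. For each tame pattern and each $j$, one of the three colours therefore retains at least a third of the primes coming from $\cL_j$. Hence at least $m_j$ forms in $\cL_j$ take values in $\cQ$ with probability at least $\delta_0/7$. The limiting argument of Section~\ref{sec:3}, with $x$ restricted to the appropriate $x_s$, now gives (ii).

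For (iii), observe that an interval of fixed length, if far enough out, contains either at most one element of $\cQ$ or only elements of a single cluster. Suppose that $B+C\subseteq\cQ$ with $B,C$ infinite. Fix $b_1<b_2$ in $B$ and $c_1<c_2$ in $C$. For large $b\in B$ and $c\in C$, the numbers $b+c_1$ and $c+b_1$ lie in clusters. Choose infinite sets $B'\subseteq B$, $C'\subseteq C$ on which their colours are constant, say $\chi_B$ and $\chi_C$. We show that $\chi_C=\chi_B+1$. By symmetry also $\chi_B=\chi_C+1$, which is impossible modulo 3.

Let $b\in B'$, and let $c\in C'$ be large in terms of $b$. Then $u=b+c$ lies in the cluster of $c+b_1$. It has the link with $v=c+b_1$ and triple $(b_2-b_1,\,c_2-c_1,\,b_1+c_1)$. So the triple of its selected link belongs to a fixed finite set. By tameness, the corresponding $v$ belongs to a list of boundedly many elements of the cluster, depending on $c$ but not on $b$. Write them as $c+w_1(c),\dots,c+w_R(c)$. Shrinking $C'$, we may suppose that $R$ is constant, and that each $w_i(c)$ either is constant or tends to $\pm\infty$.

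Fix a finite set $B''\subseteq B'$ and let $c\to\infty$ in $C'$. Consider one of the finitely many triples $(t,t',e)$ and an unbounded $w_i$. The numbers $b-w_i(c)+e$ with $b\in B''$ lie in an interval of fixed length, which is eventually negative or far out. Hence at most $R_{t'}$ of them begin a pair of elements of $\cQ$ with difference $t'$. It follows that the number of $b\in B''$ for which the selected link of $b+c$ uses an unbounded $w_i$ is bounded independently of $B''$.

Choose $B''$ with more elements than this bound, all of them large in terms of the constant $w_i$ and the finitely many triples. For some $b\in B''$ the selected link of $u=b+c$ then uses a constant $w_i$. The number $u-v+e=b-w_i+e$ is within bounded distance of $b+c_1$, so it has colour $\chi_B$. Since $u\in\cQ$, rule \eqref{eq:rule} gives $\chi_C=\chi_B+1$.
\end{proof}

\end{document}
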